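\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts}

\newcommand{\de}{\partial}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}{#2}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Early singularities of the HKT Ricci flow]{A Cheng-Yau type estimate and early singularities of the HKT Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the conjecture of Brienza-Streets on the maximal existence time of the HKT Ricci flow is false in every quaternionic dimension $n\geq 2$. We reduce the conjecture to a bound for a Cheng-Yau type quantity, and decide exactly when it holds along a family of Hopf manifolds.
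\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Tian-Zhang \cite{TZ}, the K\"ahler-Ricci flow on a compact manifold stays smooth until its cohomology class leaves the K\"ahler cone. The analogous statement holds for the Chern-Ricci flow of Hermitian metrics \cite{TW}. Both flows reduce to a parabolic Monge-Amp\`ere equation, and in both cases the decisive step is a second order estimate of Aubin-Yau type.

In 2026, Brienza-Streets \cite{BS} conjectured a quaternionic counterpart of these theorems. Let $(M^{4n},I,J,K)$ be a compact hypercomplex manifold, and let $D$ be its Obata connection, the torsion-free connection which preserves $I,J,K$. A symmetric $2$-tensor is hyperhermitian if it is invariant under $I,J,K$. Such a tensor $h$ has $n$ eigenvalues with respect to a hyperhermitian metric $g$, each repeated four times, and we write $\tr{g}{h}$ and $\det_g h$ for the sum and the product of these $n$ numbers. The metric $g$ is HKT if the $(2,0)$-form $\Omega$ given by $g(J\cdot,\cdot)$ on $T^{1,0}_IM$ satisfies $\de\Omega=0$. Equivalently \cite{BaS}, $g$ is locally of the form $\Hs v$, where
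$$\Hs v(X,Y)=\sum_{L}D^2v(LX,LY).$$
Here and below, $L$ runs over $\{1,I,J,K\}$. The $(2,0)$-form attached to $\Hs v$ is a fixed multiple of $\de\de_Jv$, and we call $v$ plurisubharmonic (psh) if $\Hs v\geq 0$. Define
$$\vartheta(X)=\tr{g}{(D_Xg)},\qquad \rho(g)(X,X)=-\sum_L(D_{LX}\vartheta)(LX),$$
so that $\vartheta$ is the Obata connection form of the canonical bundle in the frame $\Omega^n$, and $\rho(g)=\rho(g_0)-\Hs\log\det_{g_0}g$ for any two hyperhermitian metrics. Up to a constant rescaling of time, the HKT Ricci flow \cite{BGV,BS} is
\begin{equation}\label{flow}
\de_tg=-\rho(g),\qquad g(0)=g_0.
\end{equation}
If $g_0$ is HKT, there is a unique maximal solution, and it consists of HKT metrics \cite[Theorem 1.1]{BS}. It cannot exist beyond the time
$$\tau^*=\sup\{t\geq 0\ |\ g_0-t\rho(g_0)+\Hs f>0\text{ for some }f\in C^\infty(M,\mathbb{R})\},$$
at which its quaternionic Bott-Chern class stops being positive.

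\begin{conjecture}[{\cite[Conjecture 1.3]{BS}}]\label{con}
On every compact HKT manifold $(M,g_0)$, the flow \eqref{flow} has a smooth solution on $[0,\tau^*)$.
\end{conjecture}

This is known on manifolds with a compatible hyperk\"ahler metric by Bedulli-Gentili-Vezzoni \cite{BGV}, for $n=1$ by \cite[Theorem 1.5]{BS}, and on locally conformally hyperk\"ahler manifolds by Gentili-Vezzoni \cite{GV}. In general, \cite[Theorem 1.4]{BS} shows that a solution on $[0,T)$ with $T<\tau^*$ extends smoothly past $T$ provided that
\begin{equation}\label{c2}
\sup_{M\times[0,T)}\tr{g_0}{g}<\infty.
\end{equation}
The same bound is what is missing in the elliptic conjecture of Alesker-Verbitsky \cite{AV}, see \cite{DS,GTV,GV}. As Dinew-Sroka point out in \cite{DS}, the Aubin-Yau argument breaks down because the good third order term absorbs only half of the bad one.

A different way to organize a second order estimate was introduced by Tosatti \cite{To}, for Donaldson's symplectic Calabi-Yau equation. Following Cheng-Yau \cite{CY}, he bounds the trace in terms of the length, measured in the \emph{unknown} metric, of a gauge-fixed $1$-form which is a primitive for the difference of the two symplectic forms. We prove an estimate for \eqref{flow} whose statement is modeled on his. Let $g$ be a solution on $[0,T)$ with $T<\tau^*$. Fix $T'\in(T,\tau^*)$ and a function $f$ such that
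$$\hat{g}_t=g_0+t(\Hs f-\rho(g_0))>0\quad\text{for }0\leq t\leq T'.$$
Then
\begin{equation}\label{ma}
g=\hat{g}_t+\Hs\vp,\qquad\text{where}\quad \dot{\vp}=\log{\det}_{g_0}g-f,\quad \vp(0)=0,
\end{equation}
and we put $a=Jd\vp$. The $(2,0)$-forms of $g$ and $\hat{g}_t$ differ by a fixed multiple of $(da)^{2,0}$. Since $D^2\vp$ is symmetric and $J$ is skew, $a$ satisfies the gauge condition $g^{ij}D_ia_j=0$ with respect to the evolving metric.

\begin{theorem}\label{cy}
On every compact HKT manifold, for $0\leq t<T$ we have
\begin{equation}\label{cyest}
\tr{g_0}{g(t)}\leq C\Big(1+\sup_{M\times[0,t]}|a|^2_g\Big)^{n-1},
\end{equation}
where $C$ depends only on $(M,I,J,K,g_0)$, $T$, $T'$ and $f$.
\end{theorem}

Conjecture \ref{con} is therefore equivalent to a bound for $|a|_g$. We settle the matter on the following Hopf manifolds. Let $n\geq2$, let $I,J,K$ act on $\HH^n$ by left multiplication, and write $x=(p,q)\in\HH^{n-1}\times\HH$. For $\kappa\geq 1$ set
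$$M_{n,\kappa}=(\HH^n\setminus\{0\})/\langle\gamma\rangle,\qquad \gamma(p,q)=(e^\kappa p,eq).$$
These are HKT manifolds diffeomorphic to $S^{4n-1}\times S^1$. Each contains the Hopf surface $\Sigma=\{p=0\}$. We write $\Lambda=2(n-1)\kappa+2$.

\begin{theorem}\label{main}
Conjecture \ref{con} is false in every quaternionic dimension $n\geq 2$. More precisely:
\begin{itemize}
\item[(i)] If $\kappa\leq 2+\frac{1}{n-1}$, then it holds for every HKT metric on $M_{n,\kappa}$.
\item[(ii)] If $\kappa>2+\frac{1}{n-1}$, then for every $0<\ve<1/\Lambda$ there is an HKT metric $g_0$ on $M_{n,\kappa}$ with $\tau^*=1/\Lambda$ whose maximal existence time is $T\leq\ve$. On $[0,T)$ the function $\log\det_{g_0}g$ is bounded, and $g$ is uniformly equivalent to $g_0$ on compact subsets of $M_{n,\kappa}\setminus\Sigma$, but $|a|_g$ is unbounded.
\end{itemize}
\end{theorem}

Some comments on these statements follow.\\

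\noindent 1. For $n=2$, inequality \eqref{cyest} has the same form as the estimate in \cite{To}. The proofs differ. Tosatti uses a Bochner formula for $|a|^2_g$ and needs no $L^\infty$ bound, whereas here $\vp$ is bounded and the Cheng-Yau term pays for the failure of the Aubin-Yau inequality.\\

\noindent 2. The threshold comes from a gradient inequality, in which the constant matters. The manifold $M_{n,\kappa}$ carries a metric $g_*=\Hs u$, with $du$ globally defined, such that $2|du|^2_g\leq\tr{g}{g_*}$ for every $g$. By correcting $du$ with an exact form that depends on the solution, we improve the constant $2$ to some $\lambda_0>2$, see \eqref{gauge}. This bounds the spherical means of the potential to order $\beta$ as long as $\frac{2\kappa\beta}{\beta+2}\leq\lambda_0$, and such a bound gives \eqref{c2} if $\beta>2-\frac{2}{n}$. The latter is the exponent of Pogorelov's singular solution \cite{Po} and of Urbas' regularity theorem \cite{Ur} for the real Monge-Amp\`ere equation. The constant $2$ is attained along $\Sigma$, and the singularities in (ii) are produced by a barrier near $\Sigma$ which exists when $\frac{2\kappa\beta}{\beta+2}>2$ for some $\beta<2-\frac2n$.\\

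\noindent 3. The barrier uses that $-|p|^{-2}$ is psh, which has no analogue in the complex case.\\

\noindent 4. The manifold $M_{n,1}$ is locally conformally hyperk\"ahler, so the case $\kappa=1$ of (i) is contained in \cite{GV}. All the $M_{n,\kappa}$ have flat Obata connection, but their holonomy is not contained in $SL(n,\HH)$. We do not decide Conjecture \ref{con} under this additional hypothesis, which is the one made in \cite{AV}.

\section{Proof of Theorem \ref{cy}}\label{s2}
Let $\Delta_g=g^{ij}D_iD_j$, acting on functions and tensors, and let $\Box=\de_t-\Delta_g$. On functions we have $\Delta_gv=\tr{g}{\Hs v}$. The letters $C$ and $c$ denote positive constants which are independent of $t$.

We first recall the bounds for the potential, which are obtained as in \cite{TZ}. Evaluating \eqref{ma} at spatial extrema of $\vp$ gives $|\vp|\leq Ct$. We also have $\Box\vp=\dot{\vp}-n+\tr{g}{\hat{g}_t}$ and $\Box\dot\vp=\tr{g}{(\de_t\hat{g}_t)}$, so for each fixed $t'\in[0,T']$
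\begin{equation}\label{tz}
\Box\big((t'-t)\dot{\vp}+\vp+nt\big)=\tr{g}{\hat{g}_{t'}}>0.
\end{equation}
By the minimum principle, the choice $t'=0$ bounds $\dot\vp$ from above and the choice $t'=T'$ bounds it from below. Hence for some $\delta>0$
\begin{equation}\label{c0}
|\vp|+|\dot{\vp}|+|\log{\det}_{g_0}g|\leq C,\qquad \Box\vp\geq\delta\,\tr{g}{g_0}-C.
\end{equation}
Write $Dg(X;Y,Z)=(D_Xg)(Y,Z)$ and $D^2g(W,X;Y,Z)=(D^2_{W,X}g)(Y,Z)$, and define a nonnegative hyperhermitian quadratic form by
$$Q(Y)=\frac14\sum_L|D_{LY}g|^2_g,$$
where $|\cdot|_g$ is the usual norm on real tensors.

\begin{proposition}\label{prop1}
Along the flow, for every tangent vector $Y$ we have
\begin{equation}\label{heat}
(\Box g)(Y,Y)=-Q(Y),
\end{equation}
\begin{equation}\label{kato}
|Dg(\cdot\,;Y,Y)|^2_g\leq 2g(Y,Y)Q(Y).
\end{equation}
\end{proposition}

\noindent {\bf Deduction of Theorem \ref{cy} from Proposition \ref{prop1}.}
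Let $w=\tr{g_0}{g}=\frac14g_0^{kl}g_{kl}$. By \eqref{heat},
$$\Box w=-\tr{g_0}{Q}-\frac12g^{ij}D_ig_0^{kl}D_jg_{kl}-\frac14(\Delta_gg_0^{kl})g_{kl}.$$
We compute in a $g_0$-orthonormal basis. For a $g_0$-unit vector $Y$, the right hand side of \eqref{kato} is at most $2w\,\tr{g_0}{Q}$, so by polarization $|Dg_{kl}|^2_g\leq Cw\,\tr{g_0}{Q}$ for all $k,l$. Moreover $|g_{kl}|\leq w$ and $|Dg_0^{kl}|^2_g+|\Delta_gg_0^{kl}|\leq C\tr{g}{g_0}$. The Cauchy-Schwarz inequality now gives $\Box w\leq C_0w\,\tr{g}{g_0}$.

Let $A=(C_0+1)/\delta$, and suppose that the maximum of $\log w-A\vp$ on $M\times[0,t]$ is attained at a positive time. At that point $|d\log w|_g=A|a|_g$, so \eqref{c0} gives
$$0\leq \frac{\Box w}{w}+|d\log w|^2_g-A\Box\vp\leq-\tr{g}{g_0}+A^2|a|^2_g+C.$$
Since $w\leq(\det_{g_0}g)(\tr{g}{g_0})^{n-1}$ and $\vp$ is bounded, \eqref{cyest} follows.\\

\noindent {\bf Proof of Proposition \ref{prop1}, granted \eqref{id1} and \eqref{id2}.}
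We claim that every HKT metric satisfies
\begin{equation}\label{id1}
Dg(X;Y,Y)=\sum_LDg(LY;LY,X),
\end{equation}
\begin{equation}\label{id2}
\sum_LD^2g(LX,LX;Y,Y)=\sum_LD^2g(LY,LY;X,X).
\end{equation}
Choose $E_1,\dots,E_n$ so that the $LE_i$ form a $g$-orthonormal basis. Differentiating the definition of $\vartheta$ gives
$$(D_X\vartheta)(X)=\sum_iD^2g(X,X;E_i,E_i)-\frac14|D_Xg|^2_g.$$
Together with \eqref{id2}, this yields
$$(\Delta_gg)(Y,Y)=\sum_{i,L}D^2g(LY,LY;E_i,E_i)=-\rho(g)(Y,Y)+Q(Y),$$
which is \eqref{heat}.

For \eqref{kato} we may assume that $g(Y,Y)=1$. The tensors $h_L=D_{LY}g$ are hyperhermitian. Let $\mu_L$ be the restriction of $h_L(LY,\cdot)$ to $(\HH Y)^\perp$. Dropping the block of $h_L$ on $(\HH Y)^\perp\times(\HH Y)^\perp$, we get $\frac14|h_L|^2_g\geq h_L(Y,Y)^2+2|\mu_L|^2_g$. By \eqref{id1},
$$|Dg(\cdot\,;Y,Y)|^2_g=\sum_Lh_L(Y,Y)^2+\Big|\sum_L\mu_L\Big|^2_g\leq\sum_L\big(h_L(Y,Y)^2+4|\mu_L|^2_g\big)\leq 2Q(Y).$$

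\noindent {\bf Proof of \eqref{id1} and \eqref{id2}.}
Since $D$ is torsion-free and preserves $I$ and $J$, the equation $\de\Omega=0$ says that the cyclic sum of $Dg(X;JW,Z)$ vanishes for all $X,W,Z\in T^{1,0}_IM$. Take $W=Y-\sqrt{-1}IY$ and $Z=J\ov{W}=JY-\sqrt{-1}KY$. This gives
$$Dg(X;W,\ov{W})=Dg(W;\ov{W},X)+Dg(Z;\ov{Z},X).$$
We add $Dg(\ov{W};W,X)+Dg(\ov{Z};Z,X)$, which is zero by type, to the right hand side. The result is twice \eqref{id1} for $X\in T^{1,0}_IM$, and taking real parts proves \eqref{id1}.

Differentiating \eqref{id1}, we see that the difference of the two sides of \eqref{id2} is
$$\sum_{L,L'}\big(D^2g(LX,L'Y;LX,L'Y)-D^2g(L'Y,LX;LX,L'Y)\big),$$
which in terms of the curvature $R$ of $D$ equals
$$-\sum_{L,L'}\big(g(R(LX,L'Y)LX,L'Y)+g(LX,R(LX,L'Y)L'Y)\big).$$
So it suffices to show that $\sum_LR(LX,Z)LX=0$ for all $X,Z$. We use the standard facts that $R(X,Y)$ commutes with $L$ and that $R(LX,LY)=R(X,Y)$, see \cite{Sa}. If $PZ=R(X,Z)X$, then the sum in question is $\sum_LLPL^{-1}Z$. The Bianchi identity for $X,IX,Z$ reads $R(X,IX)=PI+IP$. Hence $P'=P+IPI^{-1}=R(X,IX)I^{-1}$ anticommutes with $J$, and $\sum_LLPL^{-1}=P'+JP'J^{-1}=0$. This completes the proof of Theorem \ref{cy}.

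\section{Proof of Theorem \ref{main} (i)}
From now on $M=M_{n,\kappa}$, and we lift all objects to $\HH^n\setminus\{0\}$. There $D$ is the flat connection. We write $g_E=\langle\cdot,\cdot\rangle$ for the Euclidean metric and $\det g=\det_{g_E}g$. Then $\rho(g)=-\Hs\log\det g$, and \eqref{heat} shows that
\begin{equation}\label{sub}
\Box\big(g(Y,Y)\big)\leq 0\quad\text{for every constant vector field }Y.
\end{equation}
As is usual on complex Hopf surfaces \cite{GO}, we define a smooth function $u$ by
\begin{equation}\label{defu}
e^{-2\kappa u}|p|^2+e^{-2u}|q|^2=1.
\end{equation}
It satisfies $u\circ\gamma=u+1$, so $du$ and $g_*=\Hs u$ descend to $M$. We claim that $g_*$ is positive definite, hence HKT, and that for every hyperhermitian metric $g$
\begin{equation}\label{prim}
2|du|^2_g\leq\tr{g}{g_*}.
\end{equation}
The maps $(p,q)\mapsto(e^{\kappa b}p,e^bq)$ change $u$ by the constant $b$, so it is enough to check this where $u=0$, that is, where $|x|=1$. Let $x'=(\kappa p,q)$ and $\ell=\langle x,x'\rangle\geq1$. Differentiating \eqref{defu} once and twice gives $\ell\, du(X)=\langle x,X\rangle$ and
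$$\ell\,D^2u(X,X)=|X|^2-4\langle x',X\rangle du(X)+2|x'|^2du(X)^2.$$
With $Z=\sum_Ldu(LX)L^{-1}x'$ we obtain
$$\ell\,g_*(X,X)=4|X|^2-4\langle Z,X\rangle+2|Z|^2\geq2|X|^2\geq2\ell^2\sum_Ldu(LX)^2.$$
Thus $g_*>0$, and tracing with respect to $g$ gives \eqref{prim}.

Now let $\kappa\leq2+\frac1{n-1}$, let $g_0$ be any HKT metric, and let $g$ solve \eqref{flow} on $[0,T)$ with $T<\tau^*$. We must prove \eqref{c2}. Let $\mathcal{K}=\{-1\leq u\leq2\}$. Choose $r_0>0$ so small that the Euclidean balls of radius $2r_0$ centered in $\{0\leq u\leq1\}$ lie in $\mathcal{K}$, and that on each ball of radius $2r_0$ centered in $\mathcal{K}$ we have $g_0=\Hs v_0$ with $\|v_0\|_{C^2}\leq C$. On such a ball, the function $v=v_0+\int_0^t\log\det g$ satisfies
\begin{equation}\label{loc}
g=\Hs v,\qquad\dot{v}=\log\det g,
\end{equation}
and $|v|+|\dot v|\leq C$ by \eqref{c0}.

Let $\mathbf{e}$ be one of the $n$ standard basis vectors of $\HH^n$, and let $k\in\{1,\kappa\}$ be its weight, so that $\gamma\mathbf{e}=e^k\mathbf{e}$. For $z\in\HH$ set
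$$m(x,z,t)=\int_{S^3}v(x+z\xi\mathbf{e},t)\,d\xi-v(x,t)\geq0,$$
where $d\xi$ is the invariant probability measure on the unit quaternions. This depends on $z$ only through $|z|$. It does not depend on the choice of potential, because a function annihilated by $\Hs$ is harmonic on quaternionic lines. In particular $m$ is invariant under $(x,z)\mapsto(\gamma x,e^kz)$, and it is well defined and bounded on
$$\mathcal{W}=\{(x,z)\ |\ |z|\leq r_0e^{-2\kappa}e^{ku(x)}\}.$$

\begin{proposition}\label{prop2}
There is $\beta\in(2-\frac2n,2)$ such that, for each choice of $\mathbf{e}$, we have $m\leq C(|z|e^{-ku})^\beta$ on $\mathcal{W}\times[0,T)$.
\end{proposition}

\noindent {\bf Deduction of Theorem \ref{main} (i) from Proposition \ref{prop2}.}
Let $w=\tr{g_E}{g}$, so that $\Box w\leq0$ by \eqref{sub}. Given $t_1<T$, let $w_0=w(x_0,t_0)$ be the maximum of $w$ on $\{0\leq u\leq1\}\times[0,t_1]$. Since $g$ is $\gamma$-invariant, $w\leq e^{2\kappa}w_0$ on $\mathcal{K}\times[0,t_1]$. We work on the ball $B=B(x_0,r_0)$.

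Let $\chi_\ve$ be a radial mollifier on $\HH$ at a small scale $\ve$. Let $\mathcal{M}_j$ be convolution with $\chi_\ve$ in the $j$th quaternionic variable, and put $\bar{v}=\mathcal{M}_1\cdots\mathcal{M}_nv$. If $m$ is the mean in the $j$th direction and $\Delta_j$ is the Euclidean Laplacian in that variable, then
$$\mathcal{M}_jv-v=\int_\HH m\,\chi_\ve\,dz,\qquad\Delta_j\mathcal{M}_jv=\int_\HH m\,\Delta\chi_\ve\,dz.$$
Proposition \ref{prop2} therefore gives
$$0\leq\bar{v}-v\leq C_1\ve^\beta,\qquad\tr{g_E}{\Hs\bar{v}}\leq C\ve^{\beta-2}.$$
The tensor $\Hs\bar v$ is an average of translates of $g$, so $\det\Hs\bar{v}\geq c$ by \eqref{c0} and the concavity of $\log\det$. It follows that
$$\Hs\bar{v}\geq\delta_\ve\,g_E,\qquad\delta_\ve=c\,\ve^{(2-\beta)(n-1)}.$$
Since $\Hs|x|^2=8g_E$, the positive function
$$Z=2C_1\ve^\beta+v-\bar{v}+\frac{\delta_\ve}{16}|x-x_0|^2$$
satisfies $\Box Z\geq\frac{\delta_\ve}{2}\tr{g}{g_E}-C$.

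The condition $\beta>2-\frac2n$ says exactly that $\ve^\beta/\delta_\ve\to0$ as $\ve\to0$. So we can fix $\ve$, independently of $t_1$, such that on $\de B\times[0,t_1]$
$$\frac wZ\leq\frac{16e^{2\kappa}w_0}{\delta_\ve r_0^2}<\frac{w_0}{2C_1\ve^\beta}\leq\frac wZ(x_0,t_0).$$
Thus the maximum of $w/Z$ on $\ov{B}\times[0,t_1]$ is attained either at $t=0$ or at an interior point with $t>0$. In the second case $\frac wZ\Box Z\leq\Box w\leq0$ at this point, so there $\tr{g}{g_E}\leq C$, and hence $w\leq C$ by \eqref{c0}. In both cases $w_0\leq C$, which proves \eqref{c2}.\\

\noindent {\bf The gradient inequality \eqref{gauge}.}
We claim that there are a constant $\lambda_0>2$ and a bounded smooth function $b$ on $M\times[0,T)$ such that $\Phi=u+b$ satisfies
\begin{equation}\label{gauge}
\lambda_0|d\Phi|^2_g\leq\tr{g}{\Hs\Phi}-\dot\Phi+C=-\Box\Phi+C.
\end{equation}
With $b=0$ and $\lambda_0=2$ this would follow from \eqref{prim}. The improvement is what allows us to include the endpoint $\kappa=2+\frac1{n-1}$.\\

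\noindent {\bf Proof of Proposition \ref{prop2}, granted \eqref{gauge}.}
We treat the radius of the mean as an additional variable, as Kiselman and Demailly do when regularizing psh functions \cite{De}. For $\beta=2-\frac2n$, our assumption on $\kappa$ says that $\frac{2\kappa\beta}{\beta+2}\leq2$. So we can fix $\beta\in(2-\frac2n,2)$ with
$$\lambda:=\frac{2k\beta}{\beta+2}\leq\lambda_0$$
for both values of $k$. For a large constant $A$, consider the function
$$m\,e^{-At}(|z|e^{-k\Phi})^{-\beta}$$
on $\mathcal{W}\times[0,t_1]$, where $t_1<T$. It extends continuously by zero to $z=0$, and it is invariant under a cocompact action, so it attains its maximum $N$. At $t=0$ and on $\de\mathcal{W}$ it is bounded independently of $t_1$. Since $b$ is bounded, it is enough to rule out a positive maximum at an interior point $(x,z,t)$ with $t>0$. We may assume that $0\leq u(x)\leq1$ and that $z=r$ is real and positive.

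Let $P=Ne^{At}(|z|e^{-k\Phi})^\beta$. Then $m\leq P$ with equality at our point, so there
\begin{equation}\label{touch}
\dot{m}\geq m(A-k\beta\dot\Phi),\qquad\Hs m\leq\Hs P,
\end{equation}
where $\Hs$ is now taken in the variables $(x,z)\in\HH^{n+1}$. Let $\alpha:\HH^n\to\HH$ be the left $\HH$-linear map whose real part is $d\Phi$ at $x$, so that $|\alpha(X)|^2=\sum_Ld\Phi(LX)^2$. On a vector $(X,\zeta)$, the quadratic form $\Hs P$ equals
$$\beta m\Big(2\frac{|\zeta|^2}{r^2}-k\Hs\Phi(X,X)+\beta\Big|\frac\zeta r-k\alpha(X)\Big|^2\Big).$$
We choose $\zeta=\frac{\lambda r}{2}\alpha(X)$, for which this expression becomes
$$k\beta m\big(\lambda|\alpha(X)|^2-\Hs\Phi(X,X)\big).$$
Let $g_\xi$ be the metric at the point $x+r\xi\mathbf{e}$, and let $F_\xi X=X+\frac{\lambda r}2\alpha(X)\xi\mathbf{e}$. The map $(x,z)\mapsto x+z\xi\mathbf{e}$ is left $\HH$-linear, so the value of $\Hs m$ on $(X,\zeta)$ is $\int g_\xi(F_\xi X,F_\xi X)d\xi-g(X,X)$. Tracing the second inequality in \eqref{touch} over $X$, we get
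\begin{equation}\label{traced}
\int_{S^3}\big(\tr{g}{(F_\xi^*g_\xi)}-n\big)d\xi\leq k\beta m\big(\lambda|d\Phi|^2_g-\Delta_g\Phi\big).
\end{equation}
The map $F_\xi$ is the identity modulo $\HH\mathbf{e}$, and on $\HH\mathbf{e}$ it is right multiplication by $1+\omega\xi$, where $\omega=\frac{\lambda r}2\alpha(\mathbf{e})$. Applying $y-1\geq\log y$ to the eigenvalues of $F_\xi^*g_\xi$, we find
$$\tr{g}{(F_\xi^*g_\xi)}-n\geq\log\det g_\xi-\log\det g+2\log|1+\omega\xi|.$$
The last term has nonnegative average, because $\log|\cdot|$ is subharmonic on $\HH$. By \eqref{loc}, the left hand side of \eqref{traced} is therefore at least $\dot{m}$. Combining this with \eqref{touch} and \eqref{gauge} gives
$$A\leq k\beta\big(\Box\Phi+\lambda|d\Phi|^2_g\big)\leq C,$$
which is impossible if $A$ is large.\\

\noindent {\bf Proof of \eqref{gauge}.}
By \eqref{c0}, after changing $\delta$ we have $\Box\vp\geq\delta\,\tr{g}{g_*}-C$. Let $A'=10/\delta$ and $b=\ve'e^{-A'\vp}$, where $\ve'>0$ is so small that $b\leq\frac16$. Then $\inf b>0$, and
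$$\Box\Phi=-\tr{g}{g_*}-A'b\,\Box\vp-A'^2b|a|^2_g\leq-(1+10b)\tr{g}{g_*}-A'^2b|a|^2_g+C.$$
On the other hand $d\Phi=du-A'b\,d\vp$, so by \eqref{prim}
$$|d\Phi|^2_g\leq(1+6b)|du|^2_g+\Big(1+\frac1{6b}\Big)A'^2b^2|a|^2_g\leq\frac{1+6b}2\tr{g}{g_*}+\frac13A'^2b|a|^2_g.$$
Take $\lambda_0=2+2\inf b\leq3$. The Cheng-Yau term $|a|^2_g$ is then absorbed, and
$$\Box\Phi+\lambda_0|d\Phi|^2_g\leq\Big(\frac{\lambda_0}2-1-b\Big)\tr{g}{g_*}+C\leq C.$$
This establishes \eqref{gauge}, and with it Theorem \ref{main} (i).

\section{Proof of Theorem \ref{main} (ii)}
We now assume that $\kappa>2+\frac1{n-1}$. On $\{q\neq0\}$ we use the functions
$$r=|p|,\qquad s=|p|\,|q|^{-\kappa}.$$
The function $s$ is $\gamma$-invariant, and the sets $\{s\leq S\}$ are compact neighborhoods of $\Sigma$ in $M$. By \eqref{defu}, $u-\log|q|$ is an increasing function of $s$, which vanishes at $s=0$ and tends to infinity with $s$. We call a function \emph{radial} if it depends only on $r$ and $q$. This is the same as invariance under $Sp(n-1)$, which acts on $p$ from the right and preserves the hypercomplex structure.

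For $\sigma\in\mathbb{R}$, the eigenvalues of $\Hs r^\sigma$ on $\HH^{n-1}$ are $\sigma(\sigma+2)r^{\sigma-2}$ along $\HH p$ and $4\sigma r^{\sigma-2}$ on its orthogonal complement. In particular $\Hs r^{-2}\leq0$. For $\beta>0$, the function $(y_1,y_2)\mapsto y_2(y_1/y_2)^{1+\beta/2}$ is convex on the positive quadrant and decreasing in $y_2$. Taking $y_2=r^{-2}$, we see that for every smooth function $H>0$, away from $p=0$,
\begin{equation}\label{convex}
\Hs\big(r^\beta H^{1+\beta/2}\big)\geq\Big(1+\frac\beta2\Big)r^\beta H^{\beta/2}\,\Hs H.
\end{equation}
For example, $|q|^{-\kappa}$ is subharmonic since $\kappa>2$, so the case $\beta=2$ shows that $s^2$ is psh.

\begin{proposition}\label{prop3}
There is an open set $U\subset\HH\setminus\{0\}$, invariant under $q\mapsto eq$ and disjoint from a neighborhood of $1$, with the following property. For every $S\geq1$ there is a continuous, radial, $\gamma$-invariant function $\psi$ on $\{s\leq S\}$, with $0\leq\psi\leq\frac12$, such that:
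\begin{itemize}
\item[(a)] $\psi=0$ whenever $p=0$ or $q\notin U$;
\item[(b)] on $\{\psi>0\}$ the function $\psi$ is smooth and psh, and $|q|^\Lambda\det\Hs\psi\geq cs^{-\mu}$ for some $c,\mu>0$;
\item[(c)] $\psi(p,-1)/|p|^2\to\infty$ as $p\to0$.
\end{itemize}
\end{proposition}

We first use this to prove the theorem. The initial potential will be close to a function which has the singularity of $\psi$ along $\Sigma$, and we will show that the flow is forced to recreate this singularity.\\

\noindent {\bf Construction of the initial metrics.}
Choose $0<r_1<\frac14$ with $B(1,2r_1)\cap U=\emptyset$, and let $B=\bigcup_{j\in\mathbb{Z}}e^jB(1,r_1)$. Radial mollification of $-|q-1|^{-2}$ gives a smooth subharmonic function $\Gamma$ on $\HH$ which equals $-|q-1|^{-2}$ outside $B(1,r_1)$. Since $\Gamma(0)=-1$, the series
$$\phi(q)=\sum_{j\geq0}\Gamma(e^jq)+\sum_{j<0}\big(\Gamma(e^jq)+1\big)$$
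converges smoothly on compact subsets of $\HH\setminus\{0\}$. Its sum is subharmonic, is harmonic outside $\ov{B}$, and satisfies $\phi(eq)=\phi(q)+1$.

As $\phi-\log|q|$ is bounded, we can choose $C_1$ and then $S>2$ such that
$$u-C_1\leq\phi-1\ \text{ on }\{s\leq1\},\qquad u-C_1\geq\phi+2\ \text{ on }\{s\geq S/2\}.$$
Let $\psi$ be given by Proposition \ref{prop3} for this $S$. Let $\widetilde{\max}$ be a regularized maximum: it is smooth, convex and nondecreasing in both arguments, commutes with adding a constant, and equals $\max$ when the arguments differ by at least $1$. Set
$$V=\widetilde{\max}\Big(\phi+\psi+\frac{s^2}{2S^2},\ u-C_1\Big)$$
on $\{s\leq S\}$. This equals $u-C_1$ where $s\geq S/2$, and we extend it by $u-C_1$ to all of $\HH^n\setminus\{0\}$. Then $y_*=V-u$ is a continuous function on $M$, it is smooth near $\{0\}\times\ov{B}$, and
\begin{equation}\label{V}
V=\phi+\psi+\frac{s^2}{2S^2}\quad\text{on }\{s\leq1\}.
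\end{equation}
We can approximate $V$ as follows. Replace $\psi$ by $\chi\circ\psi$, where $\chi$ is smooth, convex and nondecreasing, vanishes near $0$, and is uniformly close to and below the identity on $[0,\frac12]$. The resulting function is smooth and psh. Then take a convex combination with $u$, giving $u$ a small weight. In this way, for every $\eta>0$ we obtain a smooth radial function $v_0$ with
\begin{equation}\label{init}
v_0\circ\gamma=v_0+1,\qquad g_0:=\Hs v_0>0,\qquad|v_0-V|\leq\eta.
\end{equation}
The function $\log\det g_0+\Lambda u$ descends to $M$. Hence $g_0-t\rho(g_0)$ equals $(1-\Lambda t)g_*$ modulo $\Hs C^\infty(M)$. For $t\geq1/\Lambda$ the tensor $(1-\Lambda t)g_*+\Hs f$ is not positive at a maximum point of $f$, and therefore $\tau^*=1/\Lambda$.

Let $g$ be the maximal solution starting at $g_0$, and let $v=v_0+\int_0^t\log\det g$. Then \eqref{loc} holds on all of $\HH^n\setminus\{0\}$, and $v$ is radial by uniqueness of the flow. The function $y=v-(1-\Lambda t)u$ descends to $M$ and satisfies
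\begin{equation}\label{y}
g=(1-\Lambda t)g_*+\Hs y,\qquad\dot{y}=\log\det g+\Lambda u,\qquad|y(0)-y_*|\leq\eta.
\end{equation}
Since $v$ is smooth, radial and subharmonic in $p$, the function
$$\Theta(p,q,t)=v(p,q,t)-v(0,q,t)$$
is nonnegative, and is $O(r^2)$ for fixed $q\neq0$ and $t$. The next two estimates hold for as long as the solution exists, and their constants do not depend on $\eta$.\\

\noindent {\bf An upper bound for the speed along $\Sigma$.}
Choose $f_1\in C^\infty(M)$ with $f_1\geq y_*$ everywhere and $f_1=y_*$ on $\{0\}\times\ov{B}$. At a spatial maximum of $y-f_1$ we have $0<g\leq g_*+\Hs f_1$, so $\dot{y}\leq C_2$ there by \eqref{y}. Hence $y\leq f_1+\eta+C_2t$ on $M$. The restriction of $y-y_*$ to the compact connected manifold $\Sigma$ is
$$v(0,q,t)-\phi(q)+\Lambda t\log|q|,$$
which is subharmonic outside $\ov{B}$. By the maximum principle,
\begin{equation}\label{up}
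y\leq y_*+\eta+C_2t\quad\text{on all of }\Sigma.
\end{equation}
As in \eqref{tz}, we have $\Box(t\dot{y}-y+y(0)-nt)=-\tr{g}{g_0}<0$, and so $t\dot{y}\leq y-y(0)+nt$. Together with \eqref{up}, this gives
\begin{equation}\label{speed}
\dot{v}(0,q,t)+\Lambda\log|q|=\dot y(0,q,t)\leq C_3:=C_2+n+2\quad\text{for }t\geq\eta.
\end{equation}

\noindent {\bf A lower bound for $\Theta$.}
We claim that for every $\delta>0$ there is $t(\delta)>0$ such that
\begin{equation}\label{low}
\Theta\geq\psi+\frac{s^2}{2S^2}-\delta\quad\text{on }\{s\leq1\},\quad\text{whenever }\eta\leq t(\delta)\text{ and }t\leq t(\delta).
\end{equation}
Fix a function $v'$ which satisfies \eqref{init} with $\delta/4$ in place of $\eta$. For $t$ small, depending only on $v'$, we have $\Hs v'-\Lambda tg_*\geq\frac12\Hs v'$. At a spatial minimum of $y-(v'-u)$ we then have $g\geq\frac12\Hs v'$, so $\dot y\geq-C_\delta$ there. It follows that $y\geq y_*-\frac\delta2-\eta-C_\delta t$. Now write
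$$\Theta=y(p,q,t)-y(0,q,t)+(1-\Lambda t)(u-\log|q|).$$
Using \eqref{up}, we get on $\{s\leq1\}$
$$\Theta\geq V(p,q)-V(0,q)-\frac\delta2-2\eta-(C_\delta+C)t,$$
and \eqref{low} follows from \eqref{V}.\\

\noindent {\bf Formation of the singularity.}
By Proposition \ref{prop3} (b), we can fix $0<s_0\leq1$ such that
\begin{equation}\label{s0}
\log\det\Hs\psi+\Lambda\log|q|>C_3+1\quad\text{on }\{\psi>0,\ s\leq s_0\}.
\end{equation}
Let $\delta_0=s_0^2/(2S^2)$. Given $0<\ve<1/\Lambda$, put
$$t_1=\min\big(\ve,t(\delta_0)\big),\qquad\eta=\min\big(t_1/2,\,t(t_1/2)\big),$$
and take $g_0$ as in \eqref{init}. Suppose that the solution is smooth on $[0,t_1]$, and consider the $\gamma$-invariant continuous function
$$W=\psi-\Theta-(t_1-t)\quad\text{on }\{s\leq s_0\}\times[\eta,t_1].$$
We have $W\leq0$ where $\psi=0$, because $\Theta\geq0$. We also have $W\leq0$ on $\{s=s_0\}$, by \eqref{low} with $\delta=\delta_0$, and on $\{t=\eta\}$, by \eqref{low} with $\delta=t_1/2$. On the other hand $\Theta(p,-1,t_1)=O(r^2)$, so Proposition \ref{prop3} (c) shows that $W$ is positive somewhere.

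Thus $W$ attains a positive maximum at a point where $\psi>0$, $s<s_0$ and $t>\eta$. At this point $\dot\Theta\leq1$ and $\Hs\Theta\geq\Hs\psi$. The function $(p,q)\mapsto v(0,q,t)$ is psh, so $g=\Hs v\geq\Hs\psi$ there. By \eqref{loc} and \eqref{speed},
$$\log\det\Hs\psi\leq\dot{v}(p,q,t)\leq\dot{v}(0,q,t)+1\leq C_3+1-\Lambda\log|q|,$$
which contradicts \eqref{s0}. Hence the maximal existence time satisfies $T\leq t_1\leq\ve$.

Since $T<\tau^*$, Section \ref{s2} applies to this solution. So $\log\det_{g_0}g$ is bounded by \eqref{c0}, and since \eqref{c2} must fail, Theorem \ref{cy} shows that $|a|_g$ is unbounded. Finally, let $w_p$ and $w_q$ be the Euclidean traces of $g$ on the factors $\HH^{n-1}$ and $\HH$. By \eqref{sub} and \eqref{prim},
$$\Box w_p\leq0,\qquad\Box w_q\leq0,\qquad\Box\,r^{-2}\geq0,\qquad\Box\,e^{-2u}\geq0.$$
The ratios $r^2w_p$ and $e^{2u}w_q$ descend to $M$, and the first vanishes on $\Sigma$. By the maximum principle they are bounded by their initial maxima. Together with the lower bound for $\det_{g_0}g$, this shows that $g$ is uniformly equivalent to $g_0$ on compact subsets of $M\setminus\Sigma$.\\

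\noindent {\bf Proof of Proposition \ref{prop3}.}
Since $\kappa>2+\frac1{n-1}$, we can choose $0<\beta<2-\frac2n$, and then $0<\sigma<1$, such that
$$\lambda:=\frac{2\kappa\beta}{\beta+2}>2,\qquad\nu:=\beta+\sigma\Big(1+\frac\beta2\Big)<2-\frac2n.$$
Let $\zeta\geq0$ be a cutoff function supported in $B(1,\frac14)\subset\HH$ and equal to $1$ near $1$, and put
$$G(q)=\sum_{j\in\mathbb{Z}}e^{\lambda j}\,\frac{\zeta(e^jq)}{|e^jq-1|^2},\qquad h=|q|^{-\lambda}-\ve_0G.$$
Then $h(eq)=e^{-\lambda}h(q)$ and $h(-1)=1$, while $h\to-\infty$ at the poles $q=e^j$. The function $G$ is harmonic on punctured neighborhoods of its poles, so $|\Delta G|\leq C|q|^{-\lambda-2}$ away from them. Since $\Delta|q|^{-\lambda}=\lambda(\lambda-2)|q|^{-\lambda-2}$ and $\lambda>2$, we can fix $\ve_0>0$ such that
\begin{equation}\label{h}
\Delta h\geq c|q|^{-\lambda-2}\quad\text{away from the poles.}
\end{equation}
We take $U=\{h+|q|^{-\lambda}>0\}$. Given $S$, and small constants $0<\ve_1\leq S^{-\sigma}$ and $\ve_2>0$, define on $\{s\leq S\}$
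$$H=h+\ve_1s^\sigma|q|^{-\lambda},\qquad\psi=\Big(r^\beta H_+^{1+\beta/2}-\ve_2s^\nu\Big)_+,$$
where the subscript denotes the positive part. The function $\psi$ is continuous and radial, and it is $\gamma$-invariant because $\kappa\beta=\lambda(1+\frac\beta2)$. Property (a) holds because $H>0$ implies $q\in U$. Property (c) holds because $\beta<\nu$ and $\beta<2$.

The quantity $|q|^\Lambda\det\Hs\psi$ is $\gamma$-invariant, so to prove (b) we may assume that $1\leq|q|\leq e$. There $r$ is bounded and comparable to $s$. If $0<\theta<2$ and $f(q)$ is smooth and positive, then the $p$-block of $\Hs(r^\theta f)$ is comparable to $r^{\theta-2}|dp|^2$, the mixed block is $O(r^{\theta-1})$, and the $q$-block is $O(r^\theta)$. Therefore
$$cr^{\theta-2}|dp|^2-Cr^\theta|dq|^2\leq\Hs(r^\theta f)\leq Cr^{\theta-2}|dp|^2+Cr^\theta|dq|^2.$$
Let $E=r^{\sigma-2}|dp|^2+|dq|^2$. By \eqref{h} and these inequalities, we can fix $\ve_1$ so small that
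$$\Hs H\geq cE,\qquad\Hs s^\nu\leq Cr^{\nu-\sigma}E.$$
On $\{\psi>0\}$ we have $r>0$ and $H^{1+\beta/2}\geq c\,\ve_2r^{\sigma(1+\beta/2)}$, so $\psi$ is smooth there and
$$r^\beta H^{\beta/2}\geq c\,\ve_2^{\beta/(\beta+2)}r^{\nu-\sigma}.$$
Now \eqref{convex} gives
$$\Hs\psi\geq\big(c\,\ve_2^{\beta/(\beta+2)}-C\ve_2\big)r^{\nu-\sigma}E,$$
with $c$ and $C$ independent of $\ve_2$. We fix $\ve_2$ so small that the coefficient is positive. Then $\Hs\psi\geq c(r^{\nu-2}|dp|^2+r^\nu|dq|^2)$, and hence $\det\Hs\psi\geq cr^{-\mu}$ with $\mu=2n-2-n\nu>0$. This is (b). Multiplying $\psi$ by a small constant, we arrange that $\psi\leq\frac12$. Proposition \ref{prop3} is proved, and so is Theorem \ref{main}.

\end{document}
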